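# Medium-Range Order in Simple Liquids: A Thermodynamic Limit on the Coherence of Density Waves

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the density wave theory of Egami and Ryu, a cooling liquid is driven toward an ideal glass of random-phase density waves on a Bragg sphere. The reason it does not get there has been argued only qualitatively. We derive an exact inequality that limits the approach. In any Gibbs state with interaction range $r_c$, density $\rho_0$ and excess entropy per atom $s_{ex}$, a random-phase diffraction peak at $Q_1$ can exceed the remaining scattering by at most a numerical constant times $\exp(8\pi\rho_0r_c|s_{ex}|/Q_1^2)$. For smooth pair potentials this bounds the coherence length by an explicit power of $1/T$. The ideal glass is shown not to be an equilibrium state at any positive temperature, also for potentials with Lennard-Jones or non-resonant Friedel tails. For this conclusion random phases need not be assumed, because they follow from a decay condition on the many-body correlations. The cause is that coherent waves require more information to cross a plane than the atoms at the plane can carry.

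## I. Introduction

The pair-distribution function (PDF) of a dense liquid, $g(r)$, oscillates over many atomic diameters. Its first peak describes the short-range order (SRO). The tail, called the medium-range order (MRO), is well represented by

$$g(r)-1\approx A\,\frac{\sin Qr}{r}\,e^{-r/\xi}. \tag{1}$$

In metallic liquids the coherence length follows a Curie-Weiss law, $\xi\propto1/(T-T_{IG})$, with negative $T_{IG}$ [1, 2]. At $\xi=\infty$ the first peak of the structure function $S(q)$ becomes a Bragg sphere. This limit is called the structurally coherent ideal glass.

Egami and Ryu [3, 4] describe the ideal glass as a sum of density waves with a single wavelength, Gaussian amplitudes and nearly random phases. They propose that a minimum of the pseudopotential in reciprocal space drives the liquid toward this state, and that a conflict with the SRO keeps $\xi$ finite. Their argument for the conflict rests on the width of the first PDF peak and an analogy with the uncertainty principle. It gives no bound on $\xi$, and leaves open whether some other potential could produce the ideal glass at $T>0$.

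Other approaches do not settle this. Brazovskii [5] found that fluctuations on a sphere of wavevectors suppress a continuous transition, within an approximate weak-coupling field theory. Ruelle [6] asked whether equilibrium states can have long-range order with a continuous spectrum. Singular continuous diffraction has been excluded for lattice gases at high temperature and for certain ferromagnetic models [7]. The rigorous bound of Montanari and Semerjian [8] on a static length is in terms of the relaxation time, which may itself diverge.

The purpose of this work is to obtain a bound that holds at any density and temperature, without a closure approximation. We use two ideas from elsewhere. One is the thermal area law for mutual information, which Wolf *et al.* [9] derived on lattices from the Markov property and from the minimum of the free energy. The other is that a Fermi surface acts as a set of one-dimensional channels and violates the area law by a logarithm [10]. The new step is a lower bound of this kind for classical atoms carrying density waves. It holds however the rest of the structure is correlated with the waves.

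We first define the density wave state, then derive the coherence bound, prove that the ideal glass is unstable, and discuss the scope of the results. The longer derivations are in the Appendices.

## II. Nature of the density wave state

### A. Waves and remainder

A *state* is a translation-invariant probability distribution of classical atoms in infinite three-dimensional space. It has mean density $\rho_0$, and the number of atoms in a bounded region has finite variance. We set $k_B=1$. The structure function of a stationary field $F$ with zero mean is defined by

$$\Big\langle\Big|\int Ff\,d\mathbf r\Big|^2\Big\rangle=\rho_0\int S_F(\mathbf q)\,|\hat f(\mathbf q)|^2\frac{d\mathbf q}{(2\pi)^3}, \tag{2}$$

where $S_F$ may be a measure. As in Ref. [3], we split the atomic density into waves and a remainder,

$$\rho(\mathbf r)=\sum_i\delta(\mathbf r-\mathbf r_i)=\rho_0+\psi(\mathbf r)+\rho_R(\mathbf r). \tag{3}$$

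By *random-phase waves* we mean that $\psi$ is a Gaussian field of zero mean, jointly stationary with the atoms. Its covariance is $\rho_0^2$ times the right side of eq. (1), with $Q\xi>1$. The Fourier transform has the Teubner-Strey form [11],

$$S_\psi(q)=\frac{H\,(2Q/\xi)^2}{(q^2-Q_1^2)^2+(2Q/\xi)^2},\qquad Q_1^2=Q^2-\xi^{-2},\qquad H=\frac{2\pi\rho_0A\,\xi}{Q}. \tag{4}$$

Thus $Q_1$ is the position of the peak and $H$ is its height.

The remainder contains the discreteness of the atoms, the SRO, and every departure from Gaussian statistics. It may depend on $\psi$ in any way. We use only the number

$$\sigma=\sup_{\mathbf q}S_{\rho_R}(\mathbf q). \tag{5}$$

For $\xi=\infty$ we take $\psi$ to be the part of the spectral representation of $\rho-\rho_0$ carried by the sphere $|\mathbf q|=Q$. An *ideal glass* is an isotropic state in which this part is non-zero and Gaussian. By isotropy its covariance is $\rho_0^2A\sin(Qr)/r$ with $A>0$. Here $\sigma$ need not be finite.

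### B. Origin of the random phases

For a Bragg sphere, Gaussian statistics follow from the decay of correlations. Let $\chi\ge0$ be smooth, radial and compactly supported, with $\hat\chi(Q)=1$. Let $u_n(\mathbf y_1,\dots,\mathbf y_{n-1})$ be the $n$-th cumulant of the smoothed density $F=\chi*(\rho-\rho_0)$ at these points and $\mathbf y_n=0$. We call a state *clustering* if all moments of $F$ exist and, for all sufficiently large $n$,

$$\int_{\text{all }|\mathbf y_i|<R}|u_n|^2\,d\mathbf y_1\cdots d\mathbf y_{n-1}=o(R^n). \tag{6}$$

This allows many-body correlations built from links as long-ranged as the undamped PDF. Indeed, the bound

$$|u_n|\le C_n\sum_{\text{trees}}\ \prod_{\text{links }ij}\frac1{1+|\mathbf y_i-\mathbf y_j|}, \tag{7}$$

summed over trees connecting the $n$ points, makes the integral $O(R^{n-1})$.

**Proposition.** *An isotropic clustering state with a Bragg sphere is an ideal glass.*

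The proof is in Appendix A.

### C. Compatibility with the SRO

Geometry alone does not limit $\xi$, as the levelled-wave construction of Cahn and Berk [12] shows. Take an isotropic hard-core state of density $2\rho_0$ whose PDF, $g_0$, equals 1 beyond some distance. Take an independent Gaussian field $\mathcal G$ with covariance $c(r)=e^{-r/\xi}\sin(Qr)/Qr$, and keep the atoms at which $\mathcal G>0$. Then

$$g(r)=g_0(r)\Big[1+\frac2\pi\arcsin c(r)\Big]. \tag{8}$$

Equation (3) holds with $\psi=\rho_0\sqrt{2/\pi}\,\mathcal G$. The covariance of $\rho_R$ is a multiple of $c^3$ plus an integrable part. By the estimate at the end of Appendix F, $\sigma$ is bounded uniformly in $\xi$, including $\xi=\infty$.

The first PDF peak keeps the sharpness of $g_0$, while the first peak of $S(q)$ can be arbitrarily narrow. A general limit on $\xi$ therefore has to use thermodynamics.

## III. Limit on the coherence length

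### A. Information that the atoms can carry

Let $D(\Lambda)\ge0$ be the relative entropy of the atoms in a region $\Lambda$ with respect to the ideal gas of density $\rho_0$. The mutual information between disjoint bounded regions is

$$I(\Lambda:\Lambda')=D(\Lambda\cup\Lambda')-D(\Lambda)-D(\Lambda'). \tag{9}$$

We need two standard facts [13]. First, $D(\Lambda\cup\Lambda')+D(\Lambda\cap\Lambda')\ge D(\Lambda)+D(\Lambda')$ for any two bounded regions. Second, for rectangular boxes $D(\Lambda)/\rho_0|\Lambda|$ tends to its supremum as all sides grow. This limit is $s=|s_{ex}|$, the entropy per atom lost relative to the ideal gas. We consider states with finite $s$.

Lengthen one side of a box in equal steps of volume $\Delta V$, and let $D_j$ be the value after $j$ steps. The first fact and translation invariance give $D_{j+1}+D_{j-1}\ge2D_j$. Hence $D_1-D_0\le(D_j-D_0)/j$, and by the second fact the limit of the right side is at most $\rho_0s\,\Delta V$. Treating the sides in turn gives

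$$D(\Lambda^+)-D(\Lambda)\le\rho_0s\,(|\Lambda^+|-|\Lambda|) \tag{10}$$

for any parallel boxes $\Lambda\subset\Lambda^+$.

In a *Gibbs state of range $r_c$*, the distribution of the atoms in $\Lambda$, given all the others, depends only on those within $r_c$ of $\Lambda$. This covers hard cores and many-body forces. Let $\Lambda^+$ be $\Lambda$ enlarged by $r_c$ on each face. Then

$$I(\Lambda:\Lambda^c)=I(\Lambda:\Lambda^+\setminus\Lambda)\le\rho_0s\,(|\Lambda^+|-|\Lambda|). \tag{11}$$

Thus a large face transmits at most $\rho_0r_cs$ per unit area.

### B. Information that the waves require

Each wavevector $\mathbf k$ parallel to a plane, with $k<Q_1$, labels waves that cross the plane. When $\xi$ is long, their amplitudes and phases at the plane can be estimated accurately from the atoms on either side. The two sides must then share this information.

For the slab $\Lambda=[0,W]^2\times[0,t]$, which has two large faces, Appendices B and C prove

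$$\liminf_{t\to\infty}\ \liminf_{W\to\infty}\ \frac{I(\Lambda:\Lambda^c)}{2W^2}\ \ge\ \frac{Q_1^2}{8\pi}\ln\frac{H}{72^2\,\sigma}. \tag{12}$$

This holds for every state of the form (3), whether or not it is in equilibrium.

### C. The coherence bound

Combining eqs. (11) and (12) gives the main result.

**Theorem 1.** *In any Gibbs state of range $r_c$, every decomposition (3) with finite $\xi$ satisfies*

$$\xi\ \le\ \xi_0\exp\!\Big(\frac{8\pi\rho_0r_c\,|s_{ex}|}{Q_1^2}\Big),\qquad \xi_0=\frac{72^2\,\sigma Q}{2\pi\rho_0A}. \tag{13}$$

The potential enters only through its range and the excess entropy.

To make the temperature explicit, consider a pair potential $\phi$ of range $r_c$ that is twice continuously differentiable for $r>0$, with $r^3\phi(r)\to\infty$ as $r\to0$. Appendix D shows that in equilibrium at fixed density, $s$ is bounded on every range $T\ge T_1>0$, and that $s\le\frac32\ln(T_0/T)$ at low $T$. The constant $T_0$ depends only on $\phi$ and $\rho_0$. Therefore, at low $T$,

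$$\xi\le\xi_0\Big(\frac{T_0}{T}\Big)^{\nu},\qquad \nu=\frac{12\pi\rho_0r_c}{Q_1^2}. \tag{14}$$

If $A$, $Q$ and $\sigma$ stay bounded away from zero and infinity, $\xi$ cannot diverge at a positive temperature.

## IV. Instability of the ideal glass

### A. Forces of finite range

Let $I_L$ be the mutual information between two cubes of side $L$ that share a face. Appendix E proves that in every ideal glass, however small its amplitude,

$$I_L/L^2\to\infty\qquad(L\to\infty). \tag{15}$$

This leads to a statement about the approach to the ideal glass that assumes neither Gaussian waves nor a bound on $\sigma$.

**Theorem 2.** *(a) No Gibbs state of finite range with finite $s$ is an ideal glass.*

*(b) Consider a sequence of isotropic Gibbs states with fixed $\rho_0$ and $r_c$ and bounded $s$. Suppose they obey eq. (7) for all $n\ge2$ with common constants. Then their structure functions $S_j$ cannot concentrate a finite weight on the sphere:*

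$$\lim_{\eta\to0}\ \limsup_{j\to\infty}\int_{Q-\eta}^{Q+\eta}S_j(q)\,dq=0. \tag{16}$$

A peak of the form (4) has limiting weight $2\pi^2\rho_0A/Q$. Part (b) therefore excludes $\xi\to\infty$ at non-vanishing $A$.

*Proof.* Equation (11) gives $I_L\le\rho_0s[(L+2r_c)^3-L^3]$, which contradicts eq. (15). This proves (a).

If (16) fails, some subsequence keeps a fixed weight in shells that shrink to the sphere. Equation (7) bounds all moments of local atom numbers uniformly. A further subsequence therefore converges weakly, together with all moments of $F$, to an isotropic state obeying eq. (7).

The covariances of $F$ converge to a continuous function, so its spectral measures converge weakly and the limit has a Bragg sphere. By the Proposition the limit is an ideal glass. But mutual information is lower semicontinuous under weak convergence, and in a stationary state the faces of a cube almost surely carry no atom. The upper bound on $I_L$ thus passes to the limit, again contradicting eq. (15). ∎

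### B. Forces of infinite range

For pair potentials with long tails we use the variational definition of equilibrium. An equilibrium state minimizes the grand potential per volume,

$$\Omega=U+Td-\mu\bar\rho,\qquad U=\frac12\lim_{R\to\infty}\int_{r<R}\phi(r)\,\rho_2(\mathbf r)\,d\mathbf r. \tag{17}$$

Here $\bar\rho$ and $\rho_2$ are the density and pair density of the state, and $d$ is its relative entropy per volume with respect to the ideal gas of density $\rho_0$.

We assume that for some $r_0>0$:

1. $\int_{r<r_0}|\phi|\,g\,d\mathbf r$ is finite, and $\phi$ is bounded for $r\ge r_0$.
2. The transforms $\int_{r_0<r<R}\phi\,e^{-i\mathbf q\cdot\mathbf r}d\mathbf r$ are bounded uniformly in $\mathbf q$ and $R$, and converge as $R\to\infty$.
3. $M=\sup_R\big|\int_{r_0}^Rr^3\phi\,(g-1)\,dr\big|$ is finite.

Conditions 2 and 3 hold for every integrable tail when $g-1=O(1/r)$. They also hold for a Friedel tail, $\phi\propto\cos(2k_Fr+\vartheta)/r^3+O(r^{-4})$, when $2k_F\ne Q$ and $g-1=A\sin(Qr)/r+O(r^{-1-\epsilon})$.

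Now take independent samples of the ideal glass in cubes of side $L$. Stack them on a randomly shifted cubic lattice, with empty gaps of width $r_0$. Appendix F shows that for large $L$ this *cut state* satisfies

$$\Omega_{cut}-\Omega\le\frac1L\Big(C-T\,\frac{I_L}{L^2}\Big), \tag{18}$$

with $C$ independent of $L$. Together with eq. (15), this proves the following.

**Theorem 3.** *Let an ideal glass with finite $s$ satisfy conditions 1–3. For every $T>0$ and every $\mu$, cutting it into sufficiently large cubes lowers its grand potential. It is therefore not an equilibrium state.*

The competing state consists only of pieces of the glass itself, so no crystal is involved. The balance resembles the entropy-energy arguments for one-dimensional systems [14]: a wall has a bounded cost per area, and the entropy it releases is unbounded.

## V. Discussion

### A. Curie-Weiss law

Under the hypotheses of Theorem 1 or 2, a Curie-Weiss law with $T_{IG}>0$ cannot remain valid down to $T_{IG}$. This does not depend on the atomic-level pressure model of Ref. [2].

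The empirical relations of Ref. [3] are $Q_1=7.04\,\rho_0^{1/3}$ and $Q_1r_1=7.58$, where $r_1$ is the position of the first PDF peak. They give $\nu=0.82\,r_c/r_1$. For forces confined to the first shell, $r_c\approx1.35\,r_1$, we find $\nu\approx1.1$. At fixed $A$ and $\sigma$, a Curie law is then close to the fastest low-temperature growth that eq. (14) permits.

These are upper bounds. They do not derive the Curie-Weiss form or the value of $T_{IG}$. The constant $72^2$ is not optimized and is too large to constrain measured peak heights, so the content of eq. (13) lies in its exponent.

### B. Pseudopotential and ground state

We have not decided whether an ideal glass can be a ground state at exactly $T=0$. However, the argument for this in Ref. [3] places the weight in the first valley of the pseudopotential at its minimum. A crystal can do so, as in the exact ground states of Sütő [15].

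An ideal glass of hard-core atoms cannot. Suppose some shell around the sphere contained no other weight. Choose a smooth filter $\hat f$ supported in that shell and equal to 1 on the sphere. Then $f*\rho=\psi$. The left side is bounded, because of the hard core and the rapid decay of $f$, whereas a non-zero Gaussian variable is unbounded. Hence every shell around the Bragg sphere contains additional scattering.

### C. Crystals and random-first-order transitions

Some condition on the phases is necessary. A single crystal averaged over orientations is isotropic and has Bragg spheres, but it is neither Gaussian nor clustering. It escapes eq. (15) because a few parameters fix all of its waves.

For the same reason, our results do not exclude the amorphous order of random-first-order theories, which need not appear in $S(q)$ [16]. They show that such a phase, if it exists at $T>0$ with the forces considered here, is not the structurally coherent ideal glass.

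### D. Hard spheres, alloys and supercooled liquids

Theorem 1 uses only the finite range of the conditional distributions. It applies to hard spheres with $r_c$ equal to the diameter. It applies to alloys with $s$ measured from the ideal-gas mixture.

It also applies to a supercooled liquid modelled, in the spirit of Ref. [17], as a Gibbs state with a local constraint against crystal nuclei. In that case $r_c$ must include the range of the constraint.

## VI. Conclusion

Random-phase density waves with a long coherence length force the two sides of any plane to share information that grows as $(Q_1^2/8\pi)\ln\xi$ per unit area. Atoms in equilibrium can transmit no more than $\rho_0r_c|s_{ex}|$. The comparison turns the proposed competition between local and global order into an inequality for $\xi$. The structurally coherent ideal glass exists as an atomic structure, even with sharp SRO, but for the forces considered here it is not an equilibrium phase at any positive temperature.

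## Appendix A

The idea is that of Agmon and Hörmander [18]: a function whose Fourier transform lies on a thin set cannot decay quickly.

Let $w$ be smooth, even and supported in $[-1,1]$, with $\hat w(0)=1$. Define a radial kernel by

$$\hat J_R(q)=\hat w(R(q-Q))+\hat w(R(q+Q)).$$

By the Paley-Wiener theorem, $J_R$ vanishes for $r>R$. As $R\to\infty$, $\hat J_R$ tends boundedly to 1 on the sphere and to 0 elsewhere. Hence $\psi_R=J_R*F\to\psi$ in mean square.

The joint cumulant of $\psi_R(\mathbf x_1),\dots,\psi_R(\mathbf x_n)$ equals $\int u_nB_R$, where

$$B_R(\mathbf y_1,\dots,\mathbf y_{n-1})=\int\prod_{i=1}^nJ_R(\mathbf x_i-\mathbf y_i-\mathbf z)\,d\mathbf z,\qquad\mathbf y_n=0.$$

For large $R$ this vanishes unless all $|\mathbf y_i|\le3R$. Direct integration gives $\int B_R^2=\int(J_R*J_R)^n\,d\mathbf r$. Also,

$$|J_R*J_R(r)|=\frac1{2\pi^2}\Big|\int_0^\infty\hat J_R^2\,\frac{\sin qr}{qr}\,q^2dq\Big|\le\frac{C}{R(1+r)}. \tag{A1}$$

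Thus $\int B_R^2=O(R^{-n})$ for $n\ge4$. By the Cauchy-Schwarz inequality and eq. (6), all cumulants of sufficiently high order tend to zero.

Janson's theorem [19] states that random variables converge to a normal law if their means and variances converge and all their cumulants above some fixed order tend to zero. Applied to each linear combination of the $\psi_R(\mathbf x_i)$, it shows that $\psi$ is Gaussian.

## Appendix B

**Two estimates of one Gaussian vector.** Let $Z$ be Gaussian in $\mathbb R^n$ with covariance $\mathsf C$. Let $X$ and $Y$ be any random vectors with $\langle|X-Z|^2\rangle\le n$ and $\langle|Y-Z|^2\rangle\le n$. Then for every $\delta>0$,

$$I(X:Y)\ge\frac12\ln\det\frac{\mathsf C+\delta}{9(1+\delta)}. \tag{B1}$$

To prove this, put $e=1+\delta$. Let $Z'$ be $Z$ plus independent Gaussian noise of variance $\delta$ per component. Let $V=X+N$, where $N$ is further independent Gaussian noise of variance $2e$. With $h$ the differential entropy, the basic information inequalities [20] give

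$$h(V)-h(N)=I(V:X,Z')\ge I(V:Z')\ge h(Z')-h(Z'-V),$$

$$I(X:Y)\ge I(V:Y)\ge h(V)-h(V-Y).$$

The mean squares of $Z'-V$ and $V-Y$ are at most $3ne$ and $6ne$. A Gaussian maximizes the entropy at a given mean square. Adding the two lines therefore gives

$$I(X:Y)\ge\frac12\ln\det(\mathsf C+\delta)+\frac n2\ln\frac{2e}{(3e)(6e)},$$

which is eq. (B1).

**Fields on a plane.** Let $Z(\mathbf x)$ be a real stationary Gaussian field on the plane, with $m$ components and spectral density matrix $\Sigma(\mathbf k)$. Let $K$ be a closed disc about the origin on which $\Sigma$ is continuous and positive definite.

For $\mathbf k\in K_W=K\cap(2\pi/W)\mathbb Z^2$, let $e_{\mathbf k}=W^{-1}e^{i\mathbf k\cdot\mathbf x}$ on $[0,W]^2$ and zero elsewhere. Put $Z_{\mathbf k}=\int Z\,\bar e_{\mathbf k}\,d\mathbf x$. Let $X_{\mathbf k}$ and $Y_{\mathbf k}$ be estimates of $Z_{\mathbf k}$ which, like it, are conjugated under $\mathbf k\to-\mathbf k$.

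Let $\varepsilon_i(k)>0$ be continuous. Suppose that the average over $\mathbf k$ and $i$ of $\langle|X_{\mathbf ki}-Z_{\mathbf ki}|^2\rangle/\varepsilon_i(k)$ is at most $1+o(1)$ as $W\to\infty$, and likewise for $Y$. Then

$$\liminf_{W\to\infty}\frac{I(X:Y)}{W^2}\ge\frac12\int_K\ln\frac{\det\Sigma(\mathbf k)}{\prod_i9\,\varepsilon_i(k)}\,\frac{d\mathbf k}{(2\pi)^2}. \tag{B2}$$

To see this, pass to real sine and cosine components, divide each by $\sqrt{\varepsilon_i}$, and apply eq. (B1). The $o(1)$ is absorbed by enlarging $\varepsilon_i$ by an arbitrarily small factor. It remains to bound $\det(\mathsf C+\delta')$ from below, where $\mathsf C$ is the covariance of the unscaled $Z_{\mathbf k}$ and $\delta'=\delta\min\varepsilon_i$.

The matrix $\mathsf C$ is the compression of the convolution operator with symbol $\Sigma$ to the span of the $e_{\mathbf k}$. Jensen's inequality, applied in each eigenvector of $\mathsf C$, gives

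$$\frac{\ln\det(\mathsf C+\delta')}{W^2}\ge\int\Phi_W(\mathbf k')\ln\det(\Sigma(\mathbf k')+\delta')\frac{d\mathbf k'}{(2\pi)^2},$$

where

$$\Phi_W(\mathbf k')=\sum_{\mathbf k\in K_W}\varphi_W(\mathbf k'-\mathbf k),\qquad\varphi_W(\mathbf k)=\prod_{i=1,2}\frac{\sin^2(Wk_i/2)}{(Wk_i/2)^2}.$$

We have $0\le\Phi_W\le1$, $\Phi_W\to1_K$ away from the edge of $K$, and $\int\Phi_W\to|K|$. Apply Fatou's lemma to the non-negative function $\Phi_W\ln\det(1+\Sigma/\delta')$. The lower limit of the right side is then at least $\int_K\ln\det\Sigma\,d\mathbf k/(2\pi)^2$. Letting $\delta\to0$ gives eq. (B2).

## Appendix C

**One channel.** Write $\mathbf q=(\mathbf k,p)$ and take $K=\{k\le Q_1\}$. Define $\alpha\ge\gamma>0$ and $\omega$ by

$$\alpha^2-\gamma^2=Q_1^2-k^2,\qquad\alpha\gamma=Q/\xi,\qquad\omega^2=\alpha^2+\gamma^2.$$

Equation (4) becomes

$$\rho_0S_\psi=\frac{\lambda}{(p^2-\omega^2)^2+4\gamma^2p^2},\qquad\lambda=4\rho_0H\alpha^2\gamma^2. \tag{C1}$$

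This is the spectrum of an oscillator $u(z)$ for which $u''+2\gamma u'+\omega^2u$ is white noise of strength $\lambda$. Hence the pair $(\psi,\partial_z\psi)$ on a plane has a diagonal spectral matrix, with $\Sigma_1=\lambda/4\gamma\omega^2$ and $\Sigma_2=\lambda/4\gamma$.

First suppose that we observe a signal $y$, equal to $u$ plus independent white noise of strength $v=\rho_0\sigma$. Use the Kalman-Bucy filter [21],

$$x_1'=x_2+b\,(y-x_1),\qquad x_2'=-\omega^2x_1-2\gamma x_2+\tfrac12b^2(y-x_1),$$

where $b$ is the unique positive root of

$$\lambda/v=\omega^2b^2+\tfrac14b^4+4\gamma b\,(\omega^2+\gamma b+\tfrac12b^2). \tag{C2}$$

The matrix of this filter has negative trace and positive determinant. Thus $(x_1,x_2)$ at $z=0$ are integrals of $y$ over $z<0$, with kernels $f_{k1}$ and $f_{k2}$ that decay exponentially, uniformly on $K$.

Substitution in the stationary covariance equation shows that the errors in $(u,u')$ have covariance $vb^2/2$ and variances

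$$P_1=vb,\qquad P_2=vb\,(\omega^2+\gamma b+\tfrac12b^2).$$

Equation (C2) gives $P_1P_2\le2v\lambda$. Since $\omega^2\le2\alpha^2$,

$$\frac{\Sigma_1\Sigma_2}{P_1P_2}\ge\frac{\lambda}{32\gamma^2\omega^2v}=\frac{H\alpha^2}{8\sigma\omega^2}\ge\frac{H}{16\,\sigma}. \tag{C3}$$

Each $P_i$ is the sum of a signal error $E_i$, present even without observation noise, and a noise error $v\int f_{ki}^2\,dz$.

**The atomic density.** Apply the same kernels to the atoms, forming $\int(\rho-\rho_0)\,\bar e_{\mathbf k}(\mathbf x)f_{ki}(z)\,d\mathbf r$. By eq. (3) the error has two parts.

The part due to $\rho_R$ has mean square at most $v\int f_{ki}^2\,dz$, by eqs. (2) and (5).

The mean square of the part due to $\psi$ is an average over $\mathbf k'$, with weight proportional to $\varphi_W(\mathbf k'-\mathbf k)$, of the signal error of filter $\mathbf k$ acting on channel $\mathbf k'$. That error is bounded and jointly continuous, because $S_\psi\le C/(1+p^4)$. The average therefore tends to $E_i$ uniformly on $K$.

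Whatever the correlation between the two parts, the total mean square error is at most $2P_i+o(1)$. Reflecting $z$, and reversing the sign of $x_2$, gives an equally good estimate from the other side of the plane.

**The slab.** Truncate the kernels at length $t$. This changes the errors by an amount that vanishes as $t\to\infty$, uniformly in $W$ and $\mathbf k$, since both spectra are bounded.

Let $Z$ consist of $\psi$ and $\partial_z\psi$ on both faces, $z=0$ and $z=t$, so that $m=4$. Form $X$ from the atoms inside $\Lambda$ and $Y$ from those outside. Then $I(\Lambda:\Lambda^c)\ge I(X:Y)$.

The entries of $\Sigma$ that connect the two faces decay as $e^{-\gamma t}$, so $\det\Sigma\to(\Sigma_1\Sigma_2)^2$ uniformly on $K$. With $\varepsilon_i\to2P_i$, eqs. (B2) and (C3) give

$$\liminf_{t\to\infty}\ \liminf_{W\to\infty}\frac{I(\Lambda:\Lambda^c)}{W^2}\ge\frac{\pi Q_1^2}{(2\pi)^2}\ln\frac{H}{16\cdot18^2\,\sigma}.$$

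This is eq. (12).

## Appendix D

We use the variational principle [22] for these potentials. Equilibrium states are Gibbs states, and they minimize $e+Ts$ at given density, where $e$ is the potential energy per atom. The minimum is

$$f(T)=-\lim\frac TN\ln\frac{Z_N}{V^N},$$

with $Z_N$ the configuration integral of $N=\rho_0V$ labelled atoms in a periodic box.

Let $e_0$ be the lower limit of the ground-state energy per atom. For an equilibrium state at $T$ and any $T'>0$, we have $e+T's\ge f(T')\ge e_0$. Letting $T'\to0$ gives $e\ge e_0$.

Ground states have a minimum separation independent of $N$. Indeed, if the closest pair is at distance $l$, no point has more than $n_l=(1+2r_c/l)^3$ atoms within range. An atom of that pair has energy at least $\phi(l)-Cn_l$. By counting volume, some point lies at least $(3/4\pi\rho_0)^{1/3}$ from all the other atoms, and there its energy would be at most $Cn_l$. Minimality requires $\phi(l)\le2Cn_l$, which forces $l\ge l_0>0$.

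Now displace each atom of a ground state independently and uniformly within a ball of radius $a\le l_0/4$. The linear terms average to zero, so the mean energy rises by at most $ca^2$ per atom, with $c>0$ independent of $N$. The $N!$ relabellings give disjoint sets of configurations. Jensen's inequality and Stirling's formula then give $f\le e_0+ca^2+T[1-\ln(4\pi\rho_0a^3/3)]$. Hence

$$s=\frac{f-e}{T}\le\frac{ca^2}{T}+1-\ln\frac{4\pi\rho_0a^3}{3}. \tag{D1}$$

A fixed $a$ bounds $s$ for $T\ge T_1$. At low $T$, the choice $a^2=T/c$ gives $s\le\frac32\ln(T_0/T)$.

## Appendix E

Take $K=\{k\le Q/2\}$, $\alpha=\sqrt{Q^2-k^2}$ and $Z=\psi(\mathbf x,0)$. On $K$ the spectral density is $\Sigma=2\pi\rho_0^2A/\alpha\ge2\pi\rho_0^2A/Q$.

For $\ell\ge1$, let $f_k(z)=(2/\ell)\cos\alpha z$ on $[0,\ell]$ and zero elsewhere. Put $X_{\mathbf k}=\int(\rho-\rho_0)\,\bar e_{\mathbf k}f_k\,d\mathbf r$, and let $Y_{\mathbf k}$ be its mirror image. We have $|\hat f_k(p)|\le C/(1+|p|)$. As $\ell\to\infty$, $\hat f_k(p)$ tends pointwise to $1_Q(\mathbf k,p)$, the indicator of the sphere.

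By eq. (2), with $\mathbf q=(\mathbf k',p)$,

$$\frac1{W^2}\sum_{\mathbf k}\langle|X_{\mathbf k}-Z_{\mathbf k}|^2\rangle=\rho_0\int\sum_{\mathbf k}\varphi_W(\mathbf k'-\mathbf k)\,|\hat f_k(p)-1_Q(\mathbf q)|^2\,S(\mathbf q)\frac{d\mathbf q}{(2\pi)^3}. \tag{E1}$$

The sum under the integral is bounded by $C\prod_{i=1}^3(1+q_i^2)^{-1}$, uniformly for $\ell,W\ge1$. This bound is integrable against $S$, because a finite number variance makes the weight of $S$ in unit cubes uniformly bounded.

The upper limit of eq. (E1) as $W\to\infty$ is therefore at most

$$\rho_0\int_{\mathbf k'\in K}|\hat f_{k'}(p)-1_Q(\mathbf q)|^2\,S(\mathbf q)\frac{d\mathbf q}{(2\pi)^3}.$$

By dominated convergence this tends to zero as $\ell\to\infty$. The same holds for $Y$. So eq. (B2) applies with a constant $\varepsilon=\varepsilon_\ell$ that tends to zero.

For $W=L\ge\ell$, the vectors $X$ and $Y$ are determined by the atoms in two adjacent cubes. Hence

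$$\liminf_{L\to\infty}\frac{I_L}{L^2}\ge\frac{Q^2}{32\pi}\ln\frac{2\pi\rho_0^2A}{9Q\,\varepsilon_\ell}$$

for every $\ell$. This proves eq. (15).

## Appendix F

The cubes occupy a volume fraction $\theta=(1+r_0/L)^{-3}=1-O(1/L)$. The density of the cut state is $\theta\rho_0$, so the chemical potential term changes by $O(1/L)$.

**Entropy.** Let $\Lambda$ be one cube. Equations (9) and (10), applied to two adjacent cubes, give $D(\Lambda)\le\rho_0sL^3-I_L$. Relative entropy is additive over independent cubes, and an empty gap contributes $\rho_0$ per unit volume. By convexity the random shift does not increase it. Hence

$$d_{cut}\le\rho_0s-I_L/L^3+\rho_0(1-\theta). \tag{F1}$$

**Energy.** Let $\tau(\mathbf r)=\prod_{i=1}^3\max(1-|r_i|/L,0)$. Let $\Gamma(\mathbf r)=\sum_{\mathbf G}|c_{\mathbf G}|^2e^{i\mathbf G\cdot\mathbf r}$ be the autocorrelation of the periodic indicator function of the cubes. Its coefficients obey $c_0=\theta$ and $\sum_{\mathbf G\ne0}|c_{\mathbf G}|^2=\theta-\theta^2$.

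Counting pairs in the same cube and in different cubes gives

$$\rho_{2,cut}=\rho_0^2\,[\theta\tau\,(g-1)+\Gamma]. \tag{F2}$$

For $r<r_0$ this equals $\rho_0^2\theta\tau g$. By condition 1, that part of the energy changes by $O(1/L)$.

For $r>r_0$, the term $\Gamma$ contributes $\frac12\rho_0^2\sum|c_{\mathbf G}|^2\hat\phi(\mathbf G)$ in place of $\frac12\rho_0^2\hat\phi(0)$, where $\hat\phi$ is the limit in condition 2. Since $\hat\phi$ is bounded, the change is $O(1/L)$.

For the remaining term, condition 3 makes $\int_{r>r_0}\phi\,(g-1)\,d\mathbf r$ converge, so the factor $\theta$ changes it by $O(1/L)$. Along each ray $\tau$ is convex, being a product of non-negative, non-increasing convex functions. Let $m(r)$ be the angular average of $1-\tau$. Then $m(r)/r$ is non-increasing and at most $3/2L$. The second mean value theorem gives

$$\Big|\int_{r>r_0}\phi\,(g-1)(1-\tau)\,d\mathbf r\Big|=4\pi\Big|\int_{r_0}^\infty r^3\phi\,(g-1)\,\frac{m(r)}{r}\,dr\Big|\le\frac{6\pi M}{L}.$$

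Thus $U_{cut}-U=O(1/L)$. With eq. (F1), this proves eq. (18).

**Oscillating tails.** For $\cos(\kappa r+\vartheta)/r^3$ with $\kappa>0$, the truncated transform is

$$4\pi\int_{r_0}^R\frac{\cos(\kappa r+\vartheta)}{r}\,\frac{\sin qr}{qr}\,dr.$$

For $q\ge\kappa/2$ it converges absolutely and is uniformly bounded. For $q<\kappa/2$, write $\sin(qr)/qr=\int_0^1\cos(xqr)\,dx$. All frequencies in the $r$ integral then exceed $\kappa/2$, and one integration by parts gives convergence and a uniform bound. By the second mean value theorem the bound survives an extra factor $e^{-3r/\xi}$, which covers the term $c^3$ of Sec. II C.

For the Friedel tail, the only term in condition 3 that is not absolutely integrable is proportional to $\cos(2k_Fr+\vartheta)\sin(Qr)/r$. Its partial integrals are bounded when $2k_F\ne Q$.
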